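# Random projected entangled pair states are hard to contract just beyond polynomial precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projected entangled pair states (PEPS) are the standard tensor network ansatz in two dimensions. For Gaussian random tensors on $N$ sites, contraction is known to be #P-hard if one asks for $\mathrm{poly}(N)$ correct bits on most instances. In a wide range of parameters it is easy if one asks for $O(\log N)$ bits. We close most of this gap. For every bond dimension $D\ge2$ and every $\delta>0$, we prove that computing $N^\delta/\alpha^2$ bits of the norm, or of a normalized local expectation value, is #P-hard on any fraction $\alpha\ge1/\mathrm{poly}(N)$ of the instances. Under the randomized exponential-time hypothesis, hardness sets in at $\omega(\log^2N\log\log N)$ bits for constant dimensions, and at $\omega(\log N)$ bits for polynomial bond dimension. The second bound is optimal. The exponent 2 in the first is optimal if the physical dimension may grow polylogarithmically. We also prove average-case #P-hardness for translation-invariant PEPS with polynomial bond dimension.

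---

Tensor networks describe quantum many-body states with few parameters, but such a description is useful only if the network can be contracted. In two dimensions, where the natural ansatz is given by PEPS [1], this is a real obstacle. Schuch, Wolf, Verstraete and Cirac [2] proved that norms and local expectation values of PEPS are #P-hard to compute.

Haferkamp, Hangleiter, Eisert and Gluza [3] extended this hardness to Gaussian random tensors. Their reduction needs an algorithm that is exact on a fraction $3/4+1/\mathrm{poly}(N)$ of the instances, or one with error $2^{-\mathrm{poly}(N)}$ on a fraction $1-O(1/N)$. For normalized expectation values it needs exact answers. They asked whether hardness extends to polynomial precision, and whether translation-invariant PEPS are hard.

Most later progress has been on algorithms. González-García et al. [4] argued from a replica calculation that random PEPS are easy to contract approximately. Rigorous algorithms are known for strongly injective PEPS [5, 6], which include random PEPS of large physical dimension [6]. Cheng [7] recently obtained error $\varepsilon$ in $\mathrm{poly}(N,1/\varepsilon)$ arithmetic operations for random PEPS on the torus, for all fixed physical and bond dimensions $d,D\ge2$ except $d=D=2$. These algorithms deliver $O(\log N)$ bits in polynomial time.

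On the side of hardness, the exact result has been extended to biased tensors [8], but to our knowledge the precision in Ref. [3] has not been improved. More robust reductions exist for random circuits and boson sampling [9–11]. The closest to ours is that of Bouland, Datta, Fefferman and Hernández [11], which tolerates errors of relative size $2^{-n^\delta}$ on instances of size $n$. For boson sampling it uses an NP oracle and an anticoncentration conjecture. All these reductions need an algorithm that succeeds on most instances. Hardness on an inverse polynomial fraction is classical for the permanent over finite fields [12], where there is no noise.

In this work, we give a reduction that tolerates noise and an inverse polynomial success probability at the same time. It uses no NP oracle and no anticoncentration conjecture. Its loss of precision is small enough that, in several regimes, we can match it with algorithms and so locate the precision at which random PEPS become hard.

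***Projected entangled pair states.*** We consider the $L\times L$ square lattice $(V,E)$ with $N=L^2$ sites. Boundaries are open or periodic unless specified. Each bond carries the vector $\sum_{i=0}^{D-1}|i\rangle|i\rangle$, and each site $v$ carries a linear map $P^{[v]}$ from its virtual spaces to $\mathbb C^d$. Applying all these maps gives the unnormalized PEPS $|\psi\rangle$.

The dimensions $D\ge2$ and $d\ge1$ may be constant or grow at most polynomially with $N$. All parameters that depend on $N$ are computable in time $\mathrm{poly}(N)$. We write $\log$ for the binary logarithm.

In the ensemble $\mathcal P$, all tensor entries are independent standard complex Gaussians, with real and imaginary parts rounded to the nearest multiple of $2^{-N^2}$. Instances are therefore finite strings, and running times count bit operations.

***PEPS evaluation.*** We measure precision by a number of bits $b$.

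**Problem 1 (Norm).** *Given $(P^{[v]})_v$, output $\langle\psi|\psi\rangle$ to relative error $2^{-b}$.*

**Problem 2 (Normalized expectation value).** *Let $d\ge2$, and let $\Pi=|1\rangle\langle1|$ act on a prescribed site $o$. Given $(P^{[v]})_v$, output $\langle\psi|\Pi|\psi\rangle/\langle\psi|\psi\rangle$ to additive error $2^{-b}$.*

An algorithm *solves a problem to $b$ bits with probability $\alpha$* if, for all large $L$, it meets the error bound with probability at least $\alpha$ over $\mathcal P$ and its own coins. We count the event $|\psi\rangle=0$ as a failure. By the Schwartz–Zippel lemma, this event has exponentially small probability.

***Main result.*** Our first theorem relaxes both requirements of Ref. [3].

**Theorem 1 (Average-case hardness at low precision).** *Let $\delta>0$ and $\alpha\ge1/\mathrm{poly}(N)$. Suppose that $\mathcal O$ solves Problem 1 or Problem 2 to $b=N^\delta/\alpha^2$ bits with probability $\alpha$. Then every #P function can be computed in randomized polynomial time with calls to $\mathcal O$, with exponentially small failure probability.*

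In particular, for every $\delta>0$, error $2^{-N^{\delta}}$ is hard to achieve even on a fraction $N^{-\delta/3}$ of the instances. Exact contraction is hard on every inverse polynomial fraction. Since exact contraction reduces to #P [2], the theorem contains the main theorem of Ref. [3].

Much lower precision is still hard under the *randomized exponential-time hypothesis* (ETH). It asserts that, for some $c_0>0$, no bounded-error algorithm decides 3-SAT with $n$ variables and $m$ clauses in time $O(2^{c_0(n+m)})$. This is equivalent to the usual formulation by the sparsification lemma [13].

**Theorem 2 (Hardness at polylogarithmically many bits).** *Assume the randomized ETH and fix $\alpha>0$. There is a constant $C$ such that, for every $a\ge1$, no algorithm with running time $N^a$ solves Problem 1 or Problem 2 with probability $\alpha$ to*
$$
b=Ca^2\left(\frac{\log N}{\log D}\right)^2\log(dD\log N)
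$$
*bits. The constant depends only on $\alpha$, $c_0$ and the polynomial bounds on $D$ and $d$.*

For constant $D$ and at most polylogarithmic $d$, polynomial time thus cannot reach $\omega(\log^2N\log\log N)$ bits. For $D\ge N^\gamma$ with fixed $\gamma>0$, it cannot reach any error $N^{-\omega(1)}$.

***Random self-reducibility.*** Reductions of this kind go back to Lipton [14] and, for Gaussian inputs, to Aaronson and Arkhipov [15]. One joins a random instance to a hard one by a line and reconstructs a polynomial from values near the random end. The loss of precision is exponential in the degree, which is $2N$ in Ref. [3].

We take two ideas from Ref. [11]: the hard instance is planted in a small part of the input, and it is read off from a leading coefficient. Three difficulties remain. The rest of the lattice contributes an unknown factor, expectation values are rational functions, and almost all answers of $\mathcal O$ may be wrong while the others are noisy.

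Our main tool is a list decoder for noisy rational functions (Lemma 6). It follows the outline of Sudan's algorithm [16], with exact interpolation replaced by a determinant argument in the spirit of Coppersmith [17]. The number of bits it loses is only linear in the degree, which is essential for Theorem 2.

***Sketch of proof for Theorems 1 and 2.*** We encode a count $F$ in tensors $W$ on a $\kappa\times\kappa$ patch and terminate the outgoing bonds with random product vectors. We then query $\mathcal O$ on $A+sW$, where $A$ is random and $s$ is small. Each query is nearly distributed as $\mathcal P$.

The expectation value, or a suitable ratio of norms, is a rational function of $s$ of degree at most $2\kappa^2$. As $s\to\infty$ the patch decouples from its environment, and the function tends to $F^2/(1+F^2)$. The decoder returns a short list containing this limit, provided that
$$
b\gtrsim\alpha^{-2}\kappa^2\log(\kappa Dd/\alpha).
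$$

For Theorem 1, we let $\kappa$ be a small power of $N$ and identify the correct list entry by the argument of Cai and Hemachandra [18], which builds on Ref. [19]. For Theorem 2, we use that a formula of size $n+m$ fits in a patch with $\kappa\approx(n+m)/\log D$. We isolate a satisfying assignment [20] and make $F$ encode it, so that list entries can be checked. Appendix A contains the proofs.

***Translation invariance.*** The same method answers the second question of Ref. [3] for polynomial bond dimension.

**Theorem 3 (Translation-invariant PEPS).** *Let $D\ge N^\gamma$ for some $\gamma>0$, and place the same rounded Gaussian tensor at every site of the torus. For $\alpha\ge1/\mathrm{poly}(N)$ there is a constant $C$ such that solving Problem 1 to $C\alpha^{-2}N\log N$ bits with probability $\alpha$ is #P-hard in the sense of Theorem 1.*

Some growth of the dimensions is needed. For fixed $D$ and $d$, the norm is a polynomial of degree $2N$ in a constant number of real variables. Its $\mathrm{poly}(N)$ integer coefficients have $O(N)$ bits each and can be given as advice. Hardness for #P would then collapse the polynomial hierarchy [21].

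***Evaluation precision.*** The following algorithms, derived in Appendix B, show that little room is left in Theorem 2.

**Theorem 4 (Matching algorithms).** *Take open boundaries and fix $c>0$. For large $N$, deterministic algorithms solve Problems 1 and 2 with probability $1-N^{-c}$ in the following cases.*

*(a) If $d\ge2$ and $D\ge N^\gamma$ for some $\gamma>0$, they give $b=c\log N$ bits in polynomial time.*

*(b) If $d\ge D^6\log^2N$, they give any $b\le\mathrm{poly}(N)$ bits in time*
$$
\mathrm{poly}(N)\,(mD)^{O(\sqrt m)},\qquad m=\left\lceil\frac{b+\log N+4}{\log D}\right\rceil .
$$

Part (a) is a cluster expansion. Ref. [7] also treats growing $D$, and we claim no priority for this part. Part (b) is subpolynomial in $1/\varepsilon=2^b$ at fixed $D$, so it reaches beyond the precision of Refs. [6, 7]. It combines Barvinok's interpolation [22], the finite-lattice method [23] and Baker's shifting technique [24]. Related square-root savings are known for counting patterns in planar graphs [25].

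For a constant success probability below one, the resulting picture is as follows.

| Dimensions | Bits computable in polynomial time | Bits that are hard under the randomized ETH |
|---|---|---|
| $D\ge N^\gamma$, $d\ge2$ | $O(\log N)$ | $\omega(\log N)$ |
| $D\ge\log N$, $d=\lceil D^6\log^2N\rceil$ | $O(\log^2N/\log D)$ | $\omega(\log^2N/\log D)$ |
| $D$ fixed, $d=\lceil D^6\log^2N\rceil$ | $O(\log^2N/(\log\log N)^2)$ | $\omega(\log^2N\log\log N)$ |
| $D,d\ge2$ fixed, not both 2 (torus) | $O(\log N)$, in the arithmetic model [7] | $\omega(\log^2N\log\log N)$ |

The first row settles the precision question of Ref. [3] for polynomial bond dimension, assuming the randomized ETH. Every fixed inverse polynomial error is achievable in polynomial time, and no superpolynomially small error is.

***Expectation values.*** Theorems 1 and 2 apply to the additive error of a normalized single-site probability, with the same parameters as for the norm. The hardness therefore does not come from the exponential size of the norm. It is also compatible with short-ranged correlations. In Theorem 2, the whole hard instance lies within distance $O(\log N/\log D)$ of the observed site.

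***Implications on practical tensor network algorithms.*** Contraction schemes usually have a refinement parameter $\chi$, such as the bond dimension of a boundary state, and cost $\mathrm{poly}(N,\chi)$. By Theorem 1, the error of such a scheme on random PEPS cannot decay like $\mathrm{poly}(N)\exp(-\chi^c)$ for any $c>0$, unless the polynomial hierarchy collapses. This holds even if the scheme is only required to converge on one percent of the instances. For fixed dimensions, Theorem 2 also excludes a running time of $\mathrm{poly}(N)\exp(\log^{0.49}(1/\varepsilon))$.

***Outlook.*** We have shown that average-case hardness of PEPS contraction needs neither exponential precision nor a high success probability. Two questions remain open. When both dimensions are fixed, we do not know whether the threshold lies near $\log N$ or near $\log^2N$ bits. For $d=1$, which describes a single amplitude, our lower bounds apply but the algorithms do not. Whether that case is hard at constant relative error is the tensor network analogue of the permanent-of-Gaussians conjecture [15].

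## Appendix A: Variants and proof of Theorem 1

All three hardness theorems come from one reduction. Fix an integer $\lambda\ge1$ with $2^\lambda\le D$. A *weighted system* consists of:

- $n\ge1$ Boolean variables, split into $\lceil n/\lambda\rceil$ blocks of at most $\lambda$ variables;
- $m$ constraints, each a clause or a linear equation modulo 2;
- for each block $j$, a function $\omega_j$ from its assignments to $\{1,\dots,\Omega\}$, with $\omega_j(0)=1$.

Writing $x^{(j)}$ for the restriction of an assignment $x$ to block $j$, the *value* of the system is
$$
F=\sum_{x\text{ satisfying}}\ \prod_j\omega_j(x^{(j)}).
$$
The system has *width* $\kappa$ if $\kappa\ge1+\lceil(n+m)/\lambda\rceil$. In that case $F\le F_{\max}:=(D\Omega)^\kappa$.

**Theorem 5 (Worst-to-average reduction).** *There is an absolute constant $C_0$ with the following property. Let $\mathcal O$ solve Problem 1 or 2 to $b$ bits with probability $\alpha\ge1/\mathrm{poly}(N)$, and let $N$ be large. Consider a weighted system of width $\kappa\le L/2$ with $\Omega\le\mathrm{poly}(N)$ and*
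$$
b\ge C_0\,\alpha^{-2}\kappa^2\log(\kappa Dd\Omega/\alpha).\tag{A1}
$$
*For any $t\ge1$, one can compute a list of $O(t\alpha^{-5})$ integers that contains $F$ with probability at least $1-2^{-t}$. This takes time $\mathrm{poly}(N,t)$, with calls to $\mathcal O$ on $N$ sites.*

### 1. Proof of Theorem 5

We need three lemmas. The first is the decoder.

**Lemma 6 (Noisy list decoding).** *Let $r,h$ be positive integers, $M=18rh^2$, and $x_i=i/M$ for $1\le i\le M$. Given rational numbers $y_1,\dots,y_M\in[0,1]$ and $\varepsilon,\zeta\in(0,1)$, one can compute in deterministic polynomial time a list of at most $6h$ numbers with the following property.*

*Let $p,q$ be real polynomials of degree at most $r$, whose coefficients of $x^r$ are $p_r$ and $q_r>0$. Suppose that at least $M/h$ indices $i$ satisfy*
$$
0<q(x_i)\le Kq_r,\qquad 0\le\frac{p(x_i)}{q(x_i)}\le1,\qquad\left|y_i-\frac{p(x_i)}{q(x_i)}\right|\le\varepsilon,\tag{A2}
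$$
*where*
$$
K(18h)^{3r}\varepsilon^{1/(12h)}\le\zeta/2.\tag{A3}
$$
*Then the list contains a number within $\zeta$ of $\theta=p_r/q_r$.*

*Proof.* Put $\ell=6h$, so that $M=r\ell^2/2$. Consider the real polynomials $Q(x,y)$ of degree at most $r\ell$ in $x$ and at most $\ell$ in $y$. They form a space of dimension $J=(r\ell+1)(\ell+1)\ge2M$. Let $\|Q\|_2$ be the Euclidean norm of the coefficients, and define a second Euclidean norm by
$$
\|Q\|_*^2=\|Q\|_2^2+\varepsilon^{-2}\sum_{i=1}^MQ(x_i,y_i)^2.
$$
Its Gram matrix in the monomial basis is $\Gamma=1+\varepsilon^{-2}X^TX$, where the $M\times J$ evaluation matrix $X$ has entries in $[0,1]$. Hadamard's inequality gives
$$
\det\Gamma=\det(1+\varepsilon^{-2}XX^T)\le(2J\varepsilon^{-2})^M.
$$

Order the monomials by degree in $x$, breaking ties by degree in $y$. Apply Gram–Schmidt orthogonalization for $\|\cdot\|_*$ without normalizing. The squared norms of the resulting $J$ polynomials multiply to $\det\Gamma$. The shortest one, $Q$, therefore has $\|Q\|_*^2\le(2J)^{1/2}/\varepsilon$. Hence
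$$
\|Q\|_2\le(2J)^{1/4}\varepsilon^{-1/2},\qquad|Q(x_i,y_i)|\le(2J)^{1/4}\varepsilon^{1/2}\quad\text{for all }i.
$$
By the choice of order, $Q=x^jg(y)+(\text{terms of lower degree in }x)$ for some $j\le r\ell$, where $g$ is *monic* of degree at most $\ell$.

The algorithm approximates the complex roots of $g$ to within $\zeta/2$ and outputs their real parts. Rational Gram–Schmidt orthogonalization and root approximation [26] both take polynomial time.

To prove correctness, note that $|\partial_yQ|\le\ell\sqrt J\|Q\|_2\le J\|Q\|_2$ on $[0,1]^2$. At each index satisfying (A2), it follows that
$$
\big|Q\big(x_i,p(x_i)/q(x_i)\big)\big|\le(1+J)(2J)^{1/4}\sqrt\varepsilon\le J^2\sqrt\varepsilon.
$$
Now set $R(x)=q(x)^\ell\,Q\big(x,p(x)/q(x)\big)$. This is a polynomial of degree at most $\nu=j+r\ell$, and its coefficient of $x^\nu$ is $q_r^\ell g(\theta)$. We have $r\ell\le\nu\le2r\ell$. The bound
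$$
|R(x_i)|\le(Kq_r)^\ell J^2\sqrt\varepsilon
$$
holds at no fewer than $M/h=3r\ell\ge\nu+1$ points.

Apply Lagrange interpolation at $\nu+1$ of these points. They are at least $1/M$ apart, so the coefficient of $x^\nu$ is at most the last bound times
$$
\sum_{i=0}^\nu\frac{M^\nu}{i!\,(\nu-i)!}=\frac{(2M)^\nu}{\nu!}\le\left(\frac{2eM}{\nu}\right)^\nu\le(3\ell)^{2r\ell}.
$$
Using $J^2\le16r^2\ell^4\le(3\ell)^{r\ell}$ and (A3), we obtain
$$
|g(\theta)|\le K^\ell(3\ell)^{3r\ell}\sqrt\varepsilon\le(\zeta/2)^\ell<1.
$$
Since $g$ is monic, it is not constant, and $|g(\theta)|$ is the product of the distances from $\theta$ to its at most $\ell$ roots. One of these distances is at most $\zeta/2$. ∎

**Lemma 7 (Encoding).** *For a weighted system of width $\kappa$, one can construct in polynomial time PEPS-data $W^0$, $W^1$ and, if $d\ge2$, $W^*$ on an open $\kappa\times\kappa$ grid with a chosen corner $o$, whose states are*
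$$
|0\cdots0\rangle,\qquad F\,|0\cdots0\rangle,\qquad\big(|0\rangle+F|1\rangle\big)_o\otimes|0\cdots0\rangle.
$$
*All entries are integers in $[0,\Omega]$. Each tensor has at most one nonzero entry for each choice of its virtual indices.*

*Proof.* Introduce a new variable $z$. Replace each clause $c$ by $c\vee\neg z$, multiply the constant term of each linear equation by $z$, and add the clauses $z\vee\neg x_i$ for all $i$. For $z=1$ this is the original system. For $z=0$ its only solution is $x=0$, which has weight one.

By reflection, let $o$ be the top left corner. Assign $z$ to the first column and one block, possibly empty, to each other column. Assign at most $\lambda$ of the $n+m$ constraints to each row.

Vertical bonds carry an assignment of the variables of their column. Horizontal bonds carry one bit for each constraint of their row. This bit is the disjunction of the literals, or the sum of the terms, belonging to the columns to the left of the bond.

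A tensor entry is one if the vertical labels at the site agree and the right label is the correct update of the left label. Otherwise it is zero. In the first column the updates start from zero. In the last column we require that all constraints of the row end up satisfied. In the top row we multiply the entries by $\omega_j$.

Nonzero bond configurations now correspond bijectively to solutions, with the right weights. Set all physical indices to 0, and allow only $z=0$ or only $z=1$ at $o$. This gives $W^0$ and $W^1$. For $W^*$, allow both values and set the physical index at $o$ equal to $z$. ∎

**Lemma 8 (Boundary vectors).** *Let $\rho\ge0$ act on at most $4\kappa$ copies of $\mathbb C^D$. Let $|u\rangle=\bigotimes_j|u_j\rangle$, where the $u_j$ are independent and uniform in $\{1,\dots,16\kappa\}^D$. With probability at least $3/4$,*
$$
\langle u|\rho|u\rangle\ge(2D)^{-8\kappa}\operatorname{tr}\rho.
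$$

*Proof.* The partial trace $\sigma$ of $\rho$ onto the first factor has a unit eigenvector $\phi$ with eigenvalue at least $\operatorname{tr}\rho/D$. Some coordinate satisfies $|\phi_i|^2\ge1/D$. Fix the other coordinates of $u_1$. Different values of the $i$th coordinate give values of $\langle\phi|u_1\rangle$ at least $|\phi_i|$ apart, so at most one has modulus below $|\phi_i|/2$. Except with probability $1/(16\kappa)$, therefore,
$$
\operatorname{tr}\langle u_1|\rho|u_1\rangle=\langle u_1|\sigma|u_1\rangle\ge(2D)^{-2}\operatorname{tr}\rho.
$$
Repeat with the positive operator $\langle u_1|\rho|u_1\rangle$ on the remaining factors, and take a union bound. ∎

*Proof of Theorem 5.* Since $\kappa\le L/2$, the lattice contains a $\kappa\times\kappa$ patch with a corner at $o$. For Problem 1, choose $o$ arbitrarily. Set
$$
k=\kappa^2,\quad r=2k,\quad h=\lceil32/\alpha^2\rceil,\quad M=18rh^2,\quad w_0=\kappa D^2\Omega(16\kappa)^2.
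$$
Let $\tau$ be the largest power of two with $M\tau w_0\le\alpha/4$. Then $\tau\ge1/\mathrm{poly}(N)$, so $\tau$ is a multiple of $2^{-N^2}$.

*One trial.* Draw the tensors outside the patch as in $\mathcal P$. Draw vectors $u_j$ as in Lemma 8 for the bonds leaving the patch. Give the tensors of Lemma 7 their outgoing legs by taking tensor products with these vectors. Each site has at most two outgoing legs, so the resulting integer data $W^0,W^1,W^*$ have Euclidean norm at most $w_0$. Finally, draw two independent sets $A,A'$ of patch tensors as in $\mathcal P$.

Keeping the outside tensors fixed, do the following for $i=1,\dots,M$.

- For Problem 1, query $\mathcal O$ with the patch data $A+i\tau W^1$ and $A'+i\tau W^0$. If the answers $Z_1,Z_0$ are positive, put $y_i=Z_1/(Z_0+Z_1)$. Otherwise put $y_i=0$.
- For Problem 2, query $\mathcal O$ with $A+i\tau W^*$. Let $y_i$ be the answer, clipped to $[0,1]$.

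Call $i$ *good* if its queries succeed. Run the decoder with $\zeta=\frac13(F_{\max}+1)^{-4}$ and $\varepsilon=2^{-b_0}$, where the integer $b_0\le b$ is chosen below. Replace each output by the integer $f\in[0,F_{\max}]$ for which $f^2/(1+f^2)$ is closest to it, found by binary search. These fractions are at least $3\zeta$ apart. It therefore suffices to verify the hypotheses of Lemma 6 with $\theta=F^2/(1+F^2)$.

*The rational function.* For each labelling of the outgoing bonds, the outside tensors contract to a vector. Let $\rho\ge0$ be the Gram matrix of these vectors. For patch data $Y$, let $|\phi(Y)\rangle$ be the contraction of the patch with its outgoing legs open. For any operator $O$ on the physical space of the patch,
$$
\langle\psi|O|\psi\rangle=\langle\phi(Y)|O\otimes\rho|\phi(Y)\rangle.
$$
Contracting one tensor at a time and using the Cauchy–Schwarz inequality gives $\|\phi(Y)\|\le\prod_v\|Y^{[v]}\|_2$. Thus
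$$
\langle\psi|\psi\rangle\le\operatorname{tr}\rho\,\prod_v\|Y^{[v]}\|_2^2.\tag{A4}
$$

For Problem 1, let $p(x)$ be $\langle\psi|\psi\rangle$ at $A+M\tau xW^1$, and let $q(x)-p(x)$ be $\langle\psi|\psi\rangle$ at $A'+M\tau xW^0$. For Problem 2, let $p(x)=\langle\psi|\Pi|\psi\rangle$ and $q(x)=\langle\psi|\psi\rangle$, both at $A+M\tau xW^*$.

The vector $\phi$ is linear in each of the $k$ tensors. Hence $p$ and $q$ are real polynomials of degree at most $r$, with $0\le p\le q$. In both cases Lemma 7 gives
$$
p_r=(M\tau)^rF^2\langle u|\rho|u\rangle,\qquad q_r=(M\tau)^r(1+F^2)\langle u|\rho|u\rangle.\tag{A5}
$$

At a good index, $q(x_i)>0$ and $y_i$ is within $\varepsilon$ of $y=p(x_i)/q(x_i)$. For Problem 2 this is immediate. For Problem 1, relative errors $e_0,e_1$ of modulus at most $\varepsilon\le1/2$ give
$$
|y_i-y|=\frac{y(1-y)\,|e_1-e_0|}{1+ye_1+(1-y)e_0}\le\varepsilon.
$$

*Success probability.* With probability at least $\alpha/2$, the outside tensors are such that $\mathcal O$ succeeds with conditional probability at least $\alpha/2$ on a random patch. This forces $\rho\ne0$. With conditional probability at least $3/4$, the bound of Lemma 8 also holds. Fix such outside tensors and such $u$.

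Shifting a standard complex Gaussian vector by $w$ changes its law by at most $\|w\|_2/\sqrt\pi$ in total variation, as one sees by rotating $w$ onto a real coordinate axis. Our shifts lie on the rounding grid and so commute with rounding. They have norm at most $\alpha/4$. Each query therefore succeeds with probability at least $\alpha/4$.

In Problem 1 the two queries for a given index are independent. In both problems, each index is thus good with probability at least $\alpha^2/16\ge2/h$. The fraction of good indices lies in $[0,1]$ and has mean at least $2/h$. It is therefore at least $1/h$ with probability at least $1/h$.

Each rounded entry has second moment at most 2. By Markov's inequality,
$$
\|A\|_2^2+\|A'\|_2^2\le B^2:=8hkdD^4
$$
except with probability $1/(2h)$. Altogether, with probability at least $3\alpha/(16h)$, a trial has at least $M/h$ good indices and satisfies both this bound and that of Lemma 8.

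*Precision.* In such a trial, (A4) and (A5) show that the good indices satisfy (A2) with
$$
K=2\,(2D)^{8\kappa}\left(\frac{B+1}{M\tau}\right)^{2k}.
$$
Since $M\tau>\alpha/(8w_0)$, we have $\log K=O(\kappa^2\log(\kappa Dd\Omega/\alpha))$. The same bound holds for $r\log(18h)$ and for $\log(1/\zeta)$. Condition (A3) holds with
$$
b_0=\left\lceil12h\log\big(2K(18h)^{3r}/\zeta\big)\right\rceil,
$$
and (A1) ensures $b_0\le b$ if $C_0$ is large enough. The list of this trial then contains $F$.

Take the union of the lists from $\lceil6th/\alpha\rceil$ independent trials. It has size $O(t\alpha^{-5})$ and misses $F$ with probability at most $e^{-9t/8}$. Rounded Gaussians can be sampled in polynomial time with exponentially small error in total variation, which keeps the failure probability below $2^{-t}$. ∎

### 2. Proof of Theorem 1

We pass from lists to values following Refs. [18, 19]. Take a 3-CNF formula with $n$ variables and $m$ clauses, and put $s=n+m$. Represent its literals by $x_i$ or $1-x_i$, and set
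$$
f(x)=\prod_{\text{clauses }c}\Big(1-\prod_{l\in c}(1-l(x))\Big).
$$
This integer polynomial has degree at most $3m$. Its sum over $\{0,1\}^n$ counts the satisfying assignments, which is a #P-complete problem.

For integers $a_1,\dots,a_{i-1}\in[0,2^s]$, define
$$
g_i(y)=\sum_{x\in\{0,1\}^{n-i}}f(a_1,\dots,a_{i-1},y,x).
$$
The coefficients of $g_i$ have modulus below $2^{H-1}$ for some $H=\mathrm{poly}(s)$. The single integer $g_i(2^H)$ therefore determines $g_i$ through its balanced base-$2^H$ digits.

Add a known constant to each summand of $g_i(2^H)$ to make it nonnegative. The resulting sum is a #P function. By the parsimonious Cook–Levin reduction, it is the value of an efficiently computable weighted system with $\lambda=\Omega=1$ and width $\kappa=s^{c_1}$, where $c_1$ is an absolute integer constant.

Choose $L=s^{c_2}$ with an integer $c_2>\max(c_1,c_1/\delta)$. For large $s$, we have $\kappa\le L/2$, and $b=N^\delta/\alpha^2$ satisfies (A1). Theorem 5 with $t=2s$ yields a list of at most $\Lambda=\mathrm{poly}(s)$ candidates for $g_i$. Discard duplicates and all candidates of degree above $3m$.

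For $i=1,\dots,n$ in turn, compute this list and choose $a_i\in\{0,\dots,3m\Lambda^2\}$ at which all candidates take different values. Such a point exists because two candidates agree on at most $3m$ points. For large $s$ it satisfies $a_i\le2^s$.

With probability at least $1-n2^{-2s}$, every list contains the true polynomial. The identities
$$
g_n(a_n)=f(a_1,\dots,a_n),\qquad g_i(a_i)=g_{i+1}(0)+g_{i+1}(1)
$$
then single out $g_n,g_{n-1},\dots,g_1$ in this order. The desired count is $g_1(0)+g_1(1)$. ∎

### 3. Proof of Theorem 2

Suppose that $\mathcal O$ runs in time $N^a$ and has the stated precision. Take a 3-CNF formula of size $s=n+m$. Choose $j\in\{2,\dots,n+1\}$ uniformly and append $j$ uniformly random affine equations modulo 2. By the Valiant–Vazirani lemma [20], a satisfiable formula then has exactly one solution with probability $\Omega(1/n)$.

Set $\lambda=\lfloor\log D\rfloor$, so that the system has width $\kappa=O(1+s/\log D)$. Give each pair of a block and a nonzero assignment of that block its own prime as weight. At most $\kappa D$ primes are needed, so all weights are at most $(\kappa D)^2$. If the solution is unique, it can be read off from $F$ by trial division by these primes.

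Apply Theorem 5 with $t=1$. Try to decode each list entry into an assignment, and accept only if one of these assignments satisfies the formula. Repeating the whole procedure $O(n)$ times decides 3-SAT with bounded one-sided error, provided that Theorem 5 applies.

The total time is at most $\mathrm{poly}(s)N^{c_3a}$, where $c_3$ depends only on the polynomial bounds on $D$ and $d$. Choose $L=\lceil2^{\mu s}\rceil$, with a rational $\mu$ between $c_0/(8c_3a)$ and $c_0/(4c_3a)$. The time is then $O(2^{c_0s})$.

Moreover, $s=O(a\log N)$ and $\log D=O(\log N)$, so $\kappa=O(a\log N/\log D)$. For large $s$ we have $\kappa\le L/2$, and the right side of (A1) is
$$
O\!\left(a^2\left(\frac{\log N}{\log D}\right)^2\log(dD\log N)\right).
$$
For large enough $C$, Theorem 5 thus applies, contradicting the randomized ETH. ∎

### 4. Proof of Theorem 3

In the proof of Theorem 1, choose instead an integer $c_2>\max(c_1,c_1/\gamma)$. Then $\kappa$ divides $L$, and $2\kappa^2\le D$ for large $s$. It remains to produce a polynomial-size list containing the value $F$ of a system with $\lambda=\Omega=1$.

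Take $W^z$ from Lemma 7 for $z\in\{0,1\}$, with bond dimension 2 and the vector $|0\rangle$ on all outgoing legs. Define a single tensor $\overline W^z$ whose bond labels consist of a position in $\mathbb Z_\kappa^2$ and a bit. An entry vanishes unless, for some $(i,j)$, the right and lower bonds carry $(i,j)$, the left bond carries $(i,j-1)$, and the upper bond carries $(i-1,j)$. In that case it equals the entry of $W^z$ at site $(i,j)$ for the four bits.

The torus has exactly $\kappa^2$ consistent assignments of positions. Each tiles it with $N/\kappa^2$ decoupled copies of the patch. The states of $\overline W^0$ and $\overline W^1$ are therefore
$$
\kappa^2|0\cdots0\rangle\quad\text{and}\quad\kappa^2\overline F\,|0\cdots0\rangle,\qquad\overline F=F^{N/\kappa^2}\le2^N.
$$

Run the trials in the proof of Theorem 5 for Problem 1, where $A$ and $A'$ are now single random tensors and there is no outside. Use $r=2N$, $w_0=4\kappa$, $B^2=8hdD^4$ and $F_{\max}=2^N$. The estimate of the number of good indices is unchanged. We have
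$$
\frac{p_r}{q_r}=\frac{\overline F^2}{1+\overline F^2},\qquad q_r\ge(M\tau)^{2N},\qquad q(x_i)\le2(B+1)^{2N}.
$$
Hence $\log K=O(N\log N)$, and (A3) holds with $b_0=O(\alpha^{-2}N\log N)$. This gives a list containing $\overline F$. Taking integer roots gives a list containing $F$. ∎

## Appendix B: Proof of Theorem 4

Let $|\Phi\rangle$ be the normalized product of the bond states, and put $\Delta_v=P^{[v]\dagger}P^{[v]}/d-1$. Then $\langle\psi|\psi\rangle=d^ND^{|E|}Z$, where
$$
Z=\sum_{S\subseteq V}w(S),\qquad w(S)=\langle\Phi|\bigotimes_{v\in S}\Delta_v|\Phi\rangle.
$$
Define $Z'$ in the same way, but with $1+\Delta_o=P^{[o]\dagger}(1+\Pi)P^{[o]}/(d+1)$. The expectation value in Problem 2 equals $(1+1/d)Z'/Z-1$. It suffices to compute $Z$ and $Z'$ to relative error $2^{-b}/5$. The arguments below apply to both.

The weights $w(S)$ are real and factorize over connected components. Call a nonempty connected set a *polymer*, and call two polymers *compatible* if they are disjoint and not adjacent. For a family $\mathcal B$ of polymers, let $Z(\mathcal B)$ be the sum of $\prod w(S)$ over its pairwise compatible subfamilies. A *cluster* is a set of polymers that is connected under incompatibility.

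**Theorem 9 (Kotecký–Preiss [27]).** *Suppose that complex polymer weights $w$ and a function $g\ge0$ satisfy*
$$
\sum_{S\ni v}|w(S)|\,e^{|S|/20+g(S)}\le\frac1{100}\quad\text{for all }v.\tag{B1}
$$
*Then no $Z(\mathcal B)$ vanishes, and $\ln Z=\sum_{\mathcal C}\varphi(\mathcal C)$, where the sum runs over clusters and*
$$
\varphi(\mathcal C)=\sum_{\mathcal B\subseteq\mathcal C}(-1)^{|\mathcal C\setminus\mathcal B|}\ln Z(\mathcal B),\qquad\sum_{\mathcal C}|\varphi(\mathcal C)|\,e^{\sum_{S\in\mathcal C}g(S)}\le\frac N{20}.
$$

This is the theorem of Ref. [27] with size function $|S|/20$. Its hypothesis follows from (B1) because a polymer incompatible with $S$ contains one of at most $5|S|$ sites. The last bound is its conclusion summed over the $N$ single-site polymers.

Let $\partial S$ be the set of bonds leaving $S$. For $0<p<1$, the sum over polymers containing $v$ satisfies
$$
\sum_{S\ni v}p^{|S|}(1-p)^{|\partial S|}\le1.\tag{B2}
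$$
Indeed, each term is at most the probability that $S$ is the open component of $v$ in site percolation with density $p$.

### 1. Polynomial bond dimension

First consider unrounded Gaussians. Wick's theorem gives $\mathbb E[\Delta_v\otimes\Delta_v]=\mathrm{SWAP}/d$. For the modified site in $Z'$, the factor $1/d$ becomes $(d+3)/(d+1)^2\le1$. The reduced state of $\Phi$ on $S$ has purity $D^{-|\partial S|}$. As in Lemma II.1 of Ref. [7], it follows that
$$
\mathbb E\,w(S)^2\le2\beta(S)^4,\qquad\beta(S):=2^{-|S|/4}D^{-|\partial S|/4}.
$$

We claim that $|w(S)|\le\beta(S)$ for all polymers, with probability $1-o(N^{-c})$. By Markov's inequality, each polymer violates this with probability at most $2\beta(S)^2$. By (B2) with $p=0.95$, the sum of these probabilities over polymers with $|S|\ge L$ or $|\partial S|\ge\ell_0$ is at most
$$
2N\max\big\{(3/4)^L,\ (20/\sqrt D)^{\ell_0}\big\}.
$$
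This is $o(N^{-c})$ for a large enough constant $\ell_0$.

If $|S|<L$, every row and every column that meets $S$ contains a bond of $\partial S$. Hence
$$
1\le|S|\le|\partial S|^2.\tag{B3}
$$
Only $O(N)$ polymers, all of bounded size, remain. Gaussian hypercontractivity [28] states that $\|f\|_j\le(j-1)^{n/2}\|f\|_2$ for a polynomial $f$ of degree $n$ and any $j\ge2$. Applied to $w(S)$, which has degree $2|S|$, it gives
$$
\Pr\big[|w(S)|>\beta(S)\big]\le\big(\sqrt2\,(j-1)^{|S|}\beta(S)\big)^j=O(D^{-j/4}).
$$
A large enough constant $j$ proves the claim.

With probability $1-o(N^{-c})$, all entries have modulus at most $N$. Rounding then changes each $w(S)$ by at most $N^{O(N)}2^{-N^2}\le\beta(S)$. So the actual input satisfies $|w(S)|\le2\beta(S)$.

Take $g(S)=|S|/20+\frac18|\partial S|\ln D$. We have $2^{-1/4}e^{1/10}<0.98\cdot0.95$, and $\partial S$ is nonempty unless $S=V$. By (B2), the left side of (B1) is at most
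$$
2\max\{20D^{-1/8},\ 0.98^N\}=o(1).
$$
By Theorem 9, keeping only the clusters with $\sum_{S\in\mathcal C}g(S)\le(c+1)\ln N$ changes $\ln Z$ by at most $N^{-c}/20$.

In a retained cluster, every polymer has $|S|=O(\log N)<L$, and $\sum_{S\in\mathcal C}|\partial S|\le8(c+1)/\gamma$. By (B3), the cluster consists of boundedly many polymers of bounded size. There are $O(N)$ such clusters, and each weight is a contraction of boundedly many tensors. The truncated sum and its exponential can therefore be evaluated to the required accuracy in polynomial time. This proves part (a). ∎

### 2. Large physical dimension

*Truncation.* Let $P$ be a $d\times n$ standard Gaussian matrix, and suppose that $\xi=(\sqrt n+t)/\sqrt d\le1$. Standard estimates [29], applied to the real matrix $(\operatorname{Re}P,\operatorname{Im}P)$, give
$$
\|P^\dagger P/d-1\|=O(\xi),\qquad\|\Pi P\|=O(\sqrt n+t),
$$
except with probability $4e^{-t^2}$.

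Take $n\le D^4$ and $t=(\log N)^{3/4}$. With probability $1-N^{-\omega(1)}$, all sites then satisfy $\|\Delta_v\|\le\eta/D$ with $\eta=o(1)$. This includes the modified site, and rounding does not affect it.

For $X\subseteq V$, put $Z_X(z)=\sum_{S\subseteq X}z^{|S|}w(S)$. For $|z|\le D$, the weights $z^{|S|}w(S)$ have modulus at most $\eta^{|S|}$. Inequality (B2) with $p=1/2$ and $|\partial S|\le4|S|$ gives $\sum_{S\ni v}32^{-|S|}\le1$. Hence (B1) holds with $g=0$, and $Z_V$ has no zeros in $|z|\le D$.

The polynomial $Z_V$ has degree at most $N$ and $Z_V(0)=1$. Factorizing it shows that truncating the Taylor series of $\ln Z_V$ after order $m$ causes an error at $z=1$ of at most
$$
N\sum_{j>m}\frac{D^{-j}}j\le ND^{-m}\le2^{-b-4}.
$$
It remains to compute the first $m$ Taylor coefficients.

*Reduction to small rectangles.* Define the formal power series
$$
c_U(z)=\sum_{X\subseteq U}(-1)^{|U\setminus X|}\ln Z_X(z),
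$$
so that $\ln Z_X=\sum_{U\subseteq X}c_U$. By factorization, $c_U=0$ unless $U$ is connected. If each site is given its own variable, $c_U$ vanishes whenever the variable of a site in $U$ does. Thus $c_U=O(z^{|U|})$.

For a rectangle $R$, let $f_R$ be the sum of $c_U$ over the sets $U$ whose smallest enclosing rectangle is $R$. Then $\ln Z_R=\sum_{R'\subseteq R}f_{R'}$, and $f_R=O(z^{m+1})$ if a side of $R$ has more than $m$ sites. These relations determine the $f_R$ recursively. It therefore suffices to compute $Z_R$ through order $m$ for the at most $Nm^2$ rectangles with both sides at most $m$.

*Cutting a rectangle into strips.* Put $\mu=\lceil\sqrt m\rceil$. Sort the columns of $R$ into classes by their index modulo $\mu$, and use a separate variable $z_j$ for class $j$. There are at most $(m+1)^\mu$ monomials $\prod_jz_j^{m_j}$ of total degree at most $m$. We compute the coefficient of each one separately.

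Some class $j$ has $m_j\le m/\mu\le\mu$. Enumerate the at most $m^{2\mu}$ choices of the $m_j$ sites in this class that carry $\Delta_v$. The other sites of this class, and all sites outside $R$, carry the identity. A site of $R$ in another class $j'$ carries $1+z_{j'}\Delta_v$.

In the double-layer network, whose bond dimension is $D^2$, an identity factorizes over the legs of its site. Sum explicitly over the at most $D^{8\mu}$ labellings of the bonds at the chosen sites. For each labelling, the network splits into independent strips of width less than $\mu$.

Contract each strip site by site, with $D^{O(\mu)}$ operations per site, on polynomials truncated at total degree $m$. These polynomials have at most $(m+1)^\mu$ terms, with rational coefficients of polynomial length. The total time is $\mathrm{poly}(N)(mD)^{O(\sqrt m)}$, which proves part (b). ∎

This running time is polynomial in $N$ whenever
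$$
b=O\!\left(\log D\left(\frac{\log N}{\log(D\log N)}\right)^{2}\right),
$$
which gives the second and third rows of the table in the main text.
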